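\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[NLS with a delta potential]{Stability of small and large solitary waves for the 1$d$ NLS with an attractive delta potential and arbitrary power}
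\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on the line with an attractive delta potential and nonlinearity $\pm|u|^pu$, for any $p>0$. We prove that every small solution in the energy space selects a single solitary wave as $t\to\infty$. Except in the focusing mass-supercritical case, only the mass needs to be small. In the defocusing case we also prove that every solitary wave of positive frequency is asymptotically stable in $H^1$, with no smallness or spectral assumption on the wave. The radiation tends to zero locally in all cases and uniformly in the defocusing case, and it scatters when $p\geq4$. These results answer a question of Cuccagna and Maeda and prove a spectral conjecture of Masaki, Murphy, and Segata.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions $u:\R_t\times\R_x\to\C$ to
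\begin{equation}\label{nls}
\begin{cases}
i\partial_t u = Hu+\mu|u|^pu,\\
u(0)=u_0\in H^1(\R),
\end{cases}
\qquad H=-\partial_x^2-2\delta_0,
\end{equation}
where $p>0$, $\delta_0$ is the Dirac mass, and $\mu=1$ (defocusing) or $\mu=-1$ (focusing). The equation in \cite{MMS}, with operator $-\frac12\partial_x^2+q\delta_0$, $q<0$, and any $\mu\neq0$, takes this form after the substitution $u(t,x)=(q^2/2|\mu|)^{1/p}\tilde u(q^2t/2,|q|x)$.

The only eigenvalue of $H$ is $-1$, with normalized eigenfunction $\phi_0=e^{-|x|}$. We write $P_c$ for the projection onto $\{\phi_0\}^\perp$. A branch of solitary waves $e^{i\omega t}Q_\omega$ bifurcates from this eigenvalue, with
\begin{equation}\label{elliptic}
HQ_\omega+\omega Q_\omega+\mu Q_\omega^{p+1}=0,\qquad Q_\omega>0.
\end{equation}
Here $0<\omega<1$ if $\mu=1$, and $\omega>1$ if $\mu=-1$. We label the small waves by $z\in\C$: we let $Q[z]=e^{i\theta}Q_{\omega[z]}$ be the one with $\langle\phi_0,Q[z]\rangle=z$, and we set $Q[0]=0$ and $\omega[0]=1$.

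Building on \cite{GNT,Miz}, Masaki, Murphy, and Segata \cite{MMS} showed that if $p\geq4$ is an even integer and $u_0$ is small in $H^1$, then $u$ is asymptotic to one small solitary wave plus a linear wave. Our first result covers every power and allows large energy.

\begin{theorem}\label{T1}
Let $p>0$ and $\mu=\pm1$, and let $\delta=\delta(p)>0$ be sufficiently small. Suppose that $u_0\in H^1$ and $\|u_0\|_{L^2}\leq\delta$. If $\mu=-1$ and $p>4$, suppose also that $\|u_0\|_{H^1}\leq\delta$. Then the solution to \eqref{nls} is global and bounded in $H^1$. Writing
\[
u(t)=Q[z(t)]+v(t),\qquad z(t)=\langle\phi_0,u(t)\rangle,
\]
we have the following as $t\to\infty$.
\begin{itemize}
\item[(i)] $v(t)\to0$ uniformly on compact sets, and
\[
\int_0^\infty\|e^{-|x|}v(t)\|_{H^1}^2\,dt\lesssim\|v\|_{L_t^\infty L_x^2}\|v\|_{L_t^\infty H_x^1}.
\]
\item[(ii)] If $\mu=1$ or $p\geq4$, then $\|v(t)\|_{L^\infty}\to0$.
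\item[(iii)] If $p\geq4$, then $v\in L_t^4L_x^\infty$ and $\|v(t)-e^{-itH}v_+\|_{H^1}\to0$ for some $v_+\in P_cH^1$.
\item[(iv)] $z(t)\exp\{-i\int_0^t\omega[z(s)]\,ds\}$ converges to some $z_+\in\C$.
\end{itemize}
\end{theorem}

Our second result removes the smallness of the solitary wave. To state it, we set
\[
V=\mu Q_\omega^p,\qquad L_-=H+\omega+V,\qquad L_+=L_-+pV.
\]
Solutions of the linearized equation with time frequency $\lambda\in\R$ correspond to solutions $Y=(Y_1,Y_2)$ of
\begin{equation}\label{mode}
\cL_\lambda Y:=\begin{pmatrix}(L_-+\lambda)Y_1+\frac p2V(Y_1+Y_2)\\[2pt] (L_--\lambda)Y_2+\frac p2V(Y_1+Y_2)\end{pmatrix}=0.
\end{equation}
A \emph{mode} is a nonzero bounded solution of \eqref{mode} with $Y'\in L^2$, that is, an eigenfunction or a threshold resonance. We say that the \emph{spectral condition} holds at $\omega$ if there is no mode with $\lambda\neq0$.

\begin{theorem}\label{T2}
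Let $p>0$, and assume one of the following:
\begin{itemize}
\item $\mu=1$ and $\omega_0\in(0,1)$ is arbitrary;
\item $\mu=-1$, $\omega_0>1$, and both $\frac{d}{d\omega}\|Q_\omega\|_{L^2}^2>0$ and the spectral condition hold at $\omega_0$.
\end{itemize}
If $\|u_0-Q_{\omega_0}\|_{H^1}$ is sufficiently small, then the solution to \eqref{nls} is global and
\[
u(t)=e^{i\theta(t)}Q_{\omega(t)}+v(t),
\]
where $v$ satisfies \emph{(i)--(iii)} of Theorem~\ref{T1} and
\[
\int_0^\infty\bigl(|\dot\omega|+|\dot\theta-\omega|\bigr)\,dt\lesssim\|v\|_{L_t^\infty H_x^1}^2.
\]
In particular, $\omega(t)$ converges. Moreover, $\sup_{t\geq0}\{\|v(t)\|_{H^1}+|\omega(t)-\omega_0|\}$ tends to zero with $\|u_0-Q_{\omega_0}\|_{H^1}$.
\end{theorem}

The defocusing case is unconditional because of the next theorem.

\begin{theorem}\label{T3}
For all $p>0$, $\mu=\pm1$, and all admissible $\omega$, there is no mode with $|\lambda|>\omega$. Furthermore:
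\begin{itemize}
\item[(a)] If $\mu=1$, the spectral condition holds for every $\omega\in(0,1)$.
\item[(b)] If $\mu=-1$, it holds on an interval $(1,\omega_1(p))$ with $\omega_1(p)>1$.
\item[(c)] If $\mu=-1$ and $p=2$, it holds exactly when $1<\omega<3+\sqrt5$.
\end{itemize}
\end{theorem}

Two works after \cite{MMS} are closest to ours. Cuccagna and Maeda \cite{CM} treated small $H^1$ data and a class of nonlinearities containing all powers. They proved integrated local decay for $p>0$ and a limit as in (iv) for $p>1$, and they left open whether this limit exists when $p\leq1$. (Their exponent is half of ours.) Theorem~\ref{T1} shows that it does for power nonlinearities. Note that we normalize $v$ by $v=P_cv$, as in the first theorem of \cite{CM}, rather than by the orthogonality conditions of \cite{MMS}.

Masaki, Murphy, and Segata \cite{MMS2} proved asymptotic stability of large solitary waves, with decay rates, under three assumptions: $p>4$, the perturbation is small in a weighted space, and the spectral condition holds. Supported by numerics, they conjectured parts (a) and (b) of Theorem~\ref{T3} for $p>4$ \cite[Conjecture~1.1]{MMS2}. (Their formulation also prescribes the generalized kernel, which they determine in \cite[Lemma~3.1]{MMS2}.) Part (b) is perturbative, and the substance of the conjecture is (a). Theorem~\ref{T2} dispenses with the first two assumptions, and in the defocusing case with all three. For the focusing cubic equation of \cite{GHW} we have $\|Q_\omega\|_{L^2}^2=4(\sqrt\omega-1)$, so Theorem~\ref{T2} applies whenever $\omega_0<3+\sqrt5$. This complements the work of Deift and Park \cite{DP}, who used integrability to treat even, localized data.

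\begin{remark}
Odd solutions of \eqref{nls} solve the equation without potential and have $z\equiv0$. They show that several restrictions in Theorem~\ref{T1} are necessary. If $\mu=-1$ and $p>4$, scaling gives odd Schwartz data with negative energy and arbitrarily small mass, and these blow up \cite{Gla}. If $\mu=-1$ and $p<4$, scaling gives odd data with negative energy and arbitrarily small $H^1$ norm. Then $\|u(t)\|_{L^{p+2}}$ is bounded below, so (ii) and (iii) fail. Thus the range in (ii) is optimal. Scattering also fails if $\mu=1$ and $p\leq2$; see \cite{Bar,MN}.

We do not decide whether (iii) holds for $\mu=1$ and $2<p<4$, and we do not treat the algebraically decaying wave at $\omega=0$. Most importantly, we expect but cannot prove that defocusing solutions of arbitrary mass resolve into a solitary wave and radiation. For such data and localized potentials, Soffer and Stewart \cite{SS} obtain a free wave plus a weakly localized part when $p>4$.
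\end{remark}

The proofs run as follows. We use a virial estimate of the type developed by Kowalczyk, Martel, and Mu\~noz \cite{KMM1,KMM2} and applied to \eqref{nls} in \cite{CM}. We arrange it so that the potential energy absorbs all higher order terms, which is what permits large energy. The limit (iv) comes from the observation that the mass of $v$ changes at a rate that is quadratic in a local norm of $v$. This requires no second derivative of $z\mapsto Q[z]$, whereas \cite{CM} assumes $p>1$ to have one. For large waves we follow the idea of Cuccagna and Maeda \cite{CM2} of pairing the virial estimate with a smoothing estimate for a truncation of $v$. Since the truncation has compact support, we can prove the smoothing estimate by a short compactness argument.

\subsection*{Outline of the paper}
Section~\ref{S:prelim} contains the linear theory, including the proof of Theorem~\ref{T3}. Section~\ref{S:setup} introduces the decompositions of the solution. Theorems~\ref{T1} and~\ref{T2} are proved together in Section~\ref{S:proof}.

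\section{Preliminaries}\label{S:prelim}

We write $\langle f,g\rangle=\int\bar fg\,dx$ and $\jx=(1+x^2)^{1/2}$. Let $F(u)=\mu|u|^pu$ and $G(u)=\frac{\mu}{p+2}|u|^{p+2}$. Viewing $\C$ as $\R^2$, we have $F=\nabla G\in C^1$, and we denote the differential of $F$ by $F'$. For $W,v\in\C$, we define
\begin{align*}
\cC(W,v)&=F(W+v)-F(W)-F(v),\\
\cR(W,v)&=F(W+v)-F(W)-F'(W)v,\\
\cG(W,v)&=G(W+v)-G(W)-G(v)-\Re\bigl(\overline{F(W)}v\bigr).
\end{align*}
Then $\nabla_v\cG=\cC$ and $\nabla_W\cG=\cR$. Moreover,
\begin{equation}\label{pointwise}
|\cG|+|v||\cC|+|W||\cR|\lesssim|W|^p|v|^2+\mathbf 1_{p>1}|W||v|^{p+1}.
\end{equation}
Indeed, if $|v|\leq\frac12|W|$, Taylor's formula bounds the left side by $C|W|^p|v|^2$. Otherwise the mean value theorem bounds it by $C|W||v|^{p+1}$, and in this region $|W||v|^{p+1}\lesssim|W|^p|v|^2$ when $p\leq1$.

\subsection{Linear theory}
The domain of $H$ consists of those $f\in H^1(\R)\cap H^2(\R\backslash\{0\})$ with $f'(0+)-f'(0-)=-2f(0)$. Since $\langle f,(H+2)f\rangle\sim\|f\|_{H^1}^2$, the group $e^{-itH}$ is uniformly bounded on $H^1$. The continuous part of $H$ is diagonalized by the generalized eigenfunctions
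\[
e_k^1=\sin kx,\qquad e_k^2=(1+k^2)^{-\frac12}(k\cos kx-\sin k|x|),\qquad k>0,
\]
which have energy $k^2$, with Plancherel measure $\pi^{-1}dk$; see \cite[Chapter~I.3]{AGH}. We will use the following Strichartz estimates from \cite[Section~2]{MMS}:
\begin{equation}\label{strichartz}
\|e^{-itH}P_cf\|_{L_t^4L_x^\infty}\lesssim\|f\|_{L^2},\quad
\biggl\|\int_0^te^{-i(t-s)H}P_cg\,ds\biggr\|_{L_t^4L_x^\infty}\lesssim\|g\|_{L_t^{4/3}L_x^1}.
\end{equation}
We also need an $H^1$ version of the weighted estimates in \cite{Miz,MMS}.

\begin{lemma}\label{L:dual}
We have
\[
\biggl\|\int_\R e^{isH}P_cg\,ds\biggr\|_{H^1}+\biggl\|\int_0^te^{-i(t-s)H}P_cg\,ds\biggr\|_{L_t^4L_x^\infty}\lesssim\|\jx^2g\|_{L_t^2H_x^1}.
\]
\end{lemma}

\begin{proof}
Since $|e_k^j|\lesssim k\jx$ and $e_k^j$ has a primitive of size $\cO(k^{-1})$, we have $|\langle e_k^j,f\rangle|\lesssim\frac{k}{1+k^2}\|\jx^2f\|_{H^1}$. Let $\tilde g(\lambda)=\int e^{is\lambda}g(s)\,ds$. The square of the first term is comparable to
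\[
\sum_j\int_0^\infty(1+k^2)|\langle e_k^j,\tilde g(k^2)\rangle|^2\,dk\lesssim\int_0^\infty\|\jx^2\tilde g(k^2)\|_{H^1}^2\,k\,dk,
\]
and we apply Plancherel's theorem in time. The bound for the second term then follows from \eqref{strichartz} and the Christ--Kiselev lemma \cite{CK}.
\end{proof}

\subsection{Solitary waves}\label{S:waves}
The formulas of \cite{FOO,KO} can be written as
\[
Q_\omega=\bigl[\tfrac{p+2}{2}\mu(1-\omega)\bigr]^{\frac1p}\Phi_\omega,\qquad
\Phi_\omega(x)=\Bigl[\cosh\bigl(\tfrac p2\sqrt\omega x\bigr)+\tfrac{1}{\sqrt\omega}\sinh\bigl(\tfrac p2\sqrt\omega|x|\bigr)\Bigr]^{-\frac2p}.
\]
The function $\Phi_\omega$ depends smoothly on $\omega>0$, and $\Phi_1=\phi_0$. For $x\neq0$, locally uniformly in $\omega$,
\begin{equation}\label{Phi}
\Phi_\omega\sim-\sgn(x)\Phi_\omega'\sim e^{-\sqrt\omega|x|},\qquad|\partial_x^j\partial_\omega^k\Phi_\omega|\lesssim_{j,k}\jx^k\Phi_\omega.
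\end{equation}

For small $z$, the frequency $\omega[z]$ solves $\frac{p+2}{2}\mu(1-\omega)\langle\phi_0,\Phi_\omega\rangle^p=|z|^p$. By the inverse function theorem, it is a smooth function of $|z|^p$ with nonzero derivative. Hence $Q[z]=z\Phi_{\omega[z]}/\langle\phi_0,\Phi_{\omega[z]}\rangle$ is a $C^1$ map into $H^1$, with
\begin{equation}\label{Qz}
|Q[z]|\lesssim|z|e^{-|x|/2},\qquad|DQ[z]|+|\partial_xDQ[z]|\lesssim e^{-|x|/2},\qquad DQ[z]iz=iQ[z].
\end{equation}
It also follows that $\|Q[z]\|_{L^2}$ is a strictly increasing function of small $|z|$.

Now fix an admissible $\omega\neq1$ and write $Q=Q_\omega$. By \eqref{elliptic}, $L_-Q=0$ and $L_+\partial_\omega Q=-Q$. The function $R=-Q'$ is positive on $[0,\infty)$ and solves $L_+R=0$ for $x>0$, while
\begin{equation}\label{R0}
R'(0+)+R(0+)=-\tfrac{\mu p}{p+2}Q(0)^{p+1}\neq0.
\end{equation}
The bounded solutions of $L_-f=0$ and $L_+f=0$ on $(0,\infty)$ are the multiples of $Q$ and $R$, respectively. Therefore, among bounded functions on $\R$,
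\begin{equation}\label{kernels}
\ker L_-=\operatorname{span}\{Q\}\qtq{and}\ker L_+=\{0\}.
\end{equation}
As $Q>0$, we have $L_-\geq0$. If $\mu=1$, this gives
\[
\langle Q,\partial_\omega Q\rangle=-\langle L_+\partial_\omega Q,\partial_\omega Q\rangle<0.
\]
Thus $\langle Q,\partial_\omega Q\rangle\neq0$ at $\omega_0$ in both cases of Theorem~\ref{T2}.

\subsection{The spectral condition}
To exclude embedded eigenvalues we use a positivity argument in the spirit of Collot, Germain, and Pacherie \cite{CGP}, who did so for ground states in the absence of a potential.

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $Y$ be a mode with $\lambda\neq0$. Exchanging the components and taking real or imaginary parts, we may assume that $\lambda>0$ and that $Y$ is real. In terms of $f=Y_1+Y_2$ and $g=Y_1-Y_2$, the system \eqref{mode} reads
\begin{equation}\label{fg}
L_+f=-\lambda g,\qquad L_-g=-\lambda f.
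\end{equation}
We reach a contradiction if we show that $f=0$. Pairing the second equation with $Q$ gives
\begin{equation}\label{zero-mean}
\langle Q,Y_1+Y_2\rangle=0.
\end{equation}
Since $V$ decays exponentially, on each half-line \eqref{mode} has a basis of solutions asymptotic to those of $Y_1''=(\omega+\lambda)Y_1$, $Y_2''=(\omega-\lambda)Y_2$; see \cite[Chapter~3]{CL}. In particular, $Y_1$ and $Y'$ decay exponentially, and so does $Y_2$ unless $\lambda=\omega$.

\emph{The case $\lambda>\omega$.} The solutions on $(0,\infty)$ with derivative in $L^2$ are the multiples of one real solution $Z=e^{-\sqrt{\omega+\lambda}\,x}[(1,0)+o(1)]$. The functions $f_0=Z_1+Z_2$ and $g_0=Z_1-Z_2$ are positive for large $x$. Suppose that both are positive on $(x_1,\infty)$, where $x_1\geq0$. On this interval, \eqref{fg} yields
\[
(Qg_0'-Q'g_0)'=\lambda Qf_0>0,\qquad(Rf_0'-R'f_0)'=\lambda Rg_0>0.
\]
Both Wronskians vanish at infinity, so both are negative. Hence $g_0/Q$ and $f_0/R$ are decreasing, and $f_0,g_0$ are positive at $x_1$ as well. It follows that $f_0,g_0>0$ on $[0,\infty)$. Continuity of $Y$ at the origin now forces $Y=cZ(|x|)$, and \eqref{zero-mean} gives $c=0$.

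\emph{The case $0<\lambda\leq\omega$.} For real bounded $h$ with $h'\in L^2$, let
\[
\fq(h)=\int\bigl[(h')^2+Vh^2\bigr]dx-2h(0)^2.
\]
Since $(H+V)Q=-\omega Q$, we have
\begin{equation}\label{split}
\fq(h+cQ)=\fq(h)-\omega c^2\|Q\|_{L^2}^2\qtq{whenever}\langle Q,h\rangle=0.
\end{equation}
Pairing \eqref{mode} with $Y$, we find
\[
\fq(Y_1)+\fq(Y_2)+(\omega+\lambda)\|Y_1\|_{L^2}^2+(\omega-\lambda)\|Y_2\|_{L^2}^2+\tfrac p2\int Vf^2\,dx=0,
\]
where the fourth term is absent if $\lambda=\omega$. By \eqref{zero-mean}, we can write $Y_1=h_1+cQ$ and $Y_2=h_2-cQ$ with $\langle Q,h_j\rangle=0$. The terms containing $c^2$ cancel, and so
\begin{equation}\label{gap}
\fq(h_1)+\fq(h_2)+\tfrac p2\int Vf^2\,dx\leq0,\qquad f=h_1+h_2.
\end{equation}

(a) Here $V>0$, so $\fq$ is nonnegative on functions vanishing at the origin. Choosing $c_j$ with $(h_j+c_jQ)(0)=0$, we deduce from \eqref{split} that $\fq(h_j)\geq0$. Then \eqref{gap} gives $f=0$.

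(b) If $\langle Q,h\rangle=0$, then $h(0)=-\int\sgn(x)\Psi h'\,dx$, where $\Psi(x)=\int_{|x|}^\infty Q\big/\int_\R Q$. As $\omega\to1$, we have $\Psi\to\frac12\phi_0$ in $L^2$ and $\int\jx|V|\,dx\to0$. Thus $h(0)^2\leq(\frac14+o(1))\|h'\|_{L^2}^2$ and $\int|V|h^2\,dx=o(1)\|h'\|_{L^2}^2$. The left side of \eqref{gap} is therefore at least $(\frac12-o(1))\sum_j\|h_j'\|_{L^2}^2$. For $\omega$ near $1$, we obtain $h_1=h_2=0$.

(c) Let $\kappa=\omega^{-1/2}$, $y=\sqrt\omega x+\operatorname{arctanh}\kappa$, $T=\tanh y$, and $k_\pm=\sqrt{1\pm\lambda/\omega}$. For $x>0$ we have $V=-2\omega(1-T^2)$. As one checks by substitution, the bounded solutions of \eqref{mode} on this half-line are spanned by Kaup's solutions \cite{Kaup},
\[
e^{-k_+y}\bigl((T+k_+)^2,\ T^2-1\bigr)\qtq{and}e^{-k_-y}\bigl(T^2-1,\ (T+k_-)^2\bigr).
\]
We may treat even and odd modes separately. An even mode must satisfy $(\partial_y+\kappa)Y=0$ at $x=0$, where $T=\kappa$. Up to positive factors, this operator sends the two solutions to
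\[
\bigl(1-\kappa^2-\tfrac\lambda\omega,\ 1-\kappa^2\bigr)\qtq{and}\bigl(1-\kappa^2,\ 1-\kappa^2+\tfrac\lambda\omega\bigr).
\]
The determinant is $-\lambda^2/\omega^2$, so there is no even mode. An odd mode exists if and only if $(\kappa+k_+)(\kappa+k_-)=1-\kappa^2$. As $\lambda$ increases from $0$ to $\omega$, the left side decreases from $(\kappa+1)^2$ to $\kappa(\kappa+\sqrt2)$. Hence there is no odd mode exactly when $2\kappa^2+\sqrt2\kappa>1$, that is, when $\omega<3+\sqrt5$.
\end{proof}

\subsection{Local smoothing for the linearized equation}

\begin{proposition}\label{P:smoothing}
Suppose that $Q=Q_\omega$ satisfies $\langle Q,\partial_\omega Q\rangle\neq0$ and the spectral condition. Let $y\in C(\R;H^1)$ have compact support in $\R\times\R$ and solve
\[
i\partial_ty=(H+\omega)y+F'(Q)y+f,\qquad f\in L_{t,x}^2.
\]
Then, with a constant independent of the support,
\[
\|\jx^{-2}y\|_{L_x^\infty L_t^2}\lesssim\|f\|_{L_x^1L_t^2}+\|\Re\langle Q,y\rangle\|_{L_t^2}+\|\Im\langle\partial_\omega Q,y\rangle\|_{L_t^2}.
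\]
\end{proposition}

\begin{proof}
Let $Y(\lambda)$ be the Fourier transform in time of $(y,\bar y)$. Then $-\cL_\lambda Y(\lambda)$ is the Fourier transform of $(f,\bar f)$. By Plancherel's theorem and Minkowski's inequality, it suffices to prove that
\begin{equation}\label{stationary}
\|\jx^{-2}Y\|_{L^\infty}\lesssim\|\cL_\lambda Y\|_{L^1}+|\langle Q,Y_1+Y_2\rangle|+|\langle\partial_\omega Q,Y_1-Y_2\rangle|,
\end{equation}
uniformly over $\lambda\in\R$ and compactly supported $Y\in H^1$ with $\cL_\lambda Y\in L^1$.

Suppose that along a sequence $(\lambda_n,Y^n)$ the left side equals $1$ and the right side tends to $0$. Each component $y_n$ of $Y^n$ solves $-y_n''+k_n^2y_n=h_n$, where $k_n^2=\omega\pm\lambda_n$ and $\Re k_n\geq0$. Here the measure $h_n$ is the sum of $2y_n(0)\delta_0$, a function of size $\cO(\jx^2|V|)$, and a function tending to $0$ in $L^1$. Because $y_n$ has compact support, for $x\neq0$ we have
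\begin{equation}\label{volterra}
\begin{aligned}
(k_ny_n+y_n')(x)&=\int_x^\infty e^{-k_n(s-x)}h_n(ds),\\
(k_ny_n-y_n')(x)&=\int_{-\infty}^xe^{-k_n(x-s)}h_n(ds).
\end{aligned}
\end{equation}
If $k_n^2<0$, these identities hold for both square roots. They give
\[
\|y_n'\|_{L^\infty}+|k_n|\|y_n\|_{L^\infty}\lesssim1.
\]
In view of the normalization, $\lambda_n$ must be bounded. Also, $Y^n$ is uniformly Lipschitz and $|Y^n|\lesssim\jx$. Along a subsequence, we therefore have $\lambda_n\to\lambda$, $k_n\to k$, and $\jx^{-2}Y^n\to\jx^{-2}Y$ uniformly. The limit satisfies $Y\neq0$, $\cL_\lambda Y=0$, and
\begin{equation}\label{limit-orth}
\langle Q,Y_1+Y_2\rangle=\langle\partial_\omega Q,Y_1-Y_2\rangle=0.
\end{equation}

Passing to the limit in \eqref{volterra}, we see that each component $Y_j$ obeys
\[
|kY_j+\sgn(x)Y_j'|\lesssim\int_{|s|>|x|}\langle s\rangle^2|V(s)|\,ds\lesssim e^{-c|x|}
\]
for some $c>0$. If $k>0$, this implies that $Y_j$ and $Y_j'$ decay exponentially. The same holds if $k^2<0$, since we may use both $k$ and $-k$. If $k=0$, then $Y_j$ is bounded and $Y_j'\in L^2$. Thus $Y$ is a mode, and so $\lambda=0$. By \eqref{fg} and \eqref{kernels}, $Y_1+Y_2=0$ and $Y_1-Y_2$ is a multiple of $Q$. Now \eqref{limit-orth} gives $Y=0$, a contradiction.
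\end{proof}

\subsection{Well-posedness and orbital stability}
We use the following results of Fukuizumi, Ohta, and Ozawa \cite{FOO} and of Kaminaga and Ohta \cite{KO}.

For $u_0\in H^1$, equation \eqref{nls} has a unique maximal solution in $C_tH^1\cap C_t^1H^{-1}$, which persists while its $H^1$ norm stays bounded. The mass $\|u\|_{L^2}^2$ and the energy $\frac12\langle u,Hu\rangle+\int G(u)\,dx$ are conserved. By the Gagliardo--Nirenberg inequality, the solutions in Theorem~\ref{T1} are therefore global and bounded in $H^1$. If $\mu=-1$ and $p>4$, the bound is $\cO(\delta)$.

The wave $Q_{\omega_0}$ is orbitally stable if $\mu=1$ and $0<\omega_0<1$ \cite{KO}, or if $\mu=-1$ and $\frac{d}{d\omega}\|Q_\omega\|_{L^2}^2>0$ at $\omega_0$ \cite{FOO}. That is, solutions with nearby data are global, and $\sup_{t\geq0}\inf_\theta\|u(t)-e^{i\theta}Q_{\omega_0}\|_{H^1}\to0$ as $u_0\to Q_{\omega_0}$ in $H^1$.

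\section{Setting up the problem}\label{S:setup}

In both theorems we write $u=W+v$, where $W\in C_t^1H^1$ and $W(t)$ is a solitary wave profile of frequency $\omega(t)$. By \eqref{nls} and \eqref{elliptic},
\begin{equation}\label{v-eqn}
i\partial_tv=Hv+F(v)+\cC(W,v)+\cE,\qquad\cE:=-i(\partial_tW-i\omega W).
\end{equation}
When $W=e^{i\theta}Q_\omega\neq0$, we also set $\eta=e^{-i\theta}v=\eta_1+i\eta_2$. With $\cR=\cR(Q_\omega,\eta)$, the equation becomes
\begin{equation}\label{eta-eqn}
\begin{aligned}
\partial_t\eta_1&=L_-\eta_2+\Im\cR+(\dot\theta-\omega)\eta_2-\dot\omega\,\partial_\omega Q_\omega,\\
-\partial_t\eta_2&=L_+\eta_1+\Re\cR+(\dot\theta-\omega)(Q_\omega+\eta_1).
\end{aligned}
\end{equation}

\emph{In the setting of Theorem~\ref{T1}}, we take $W=Q[z]$ with $z=\langle\phi_0,u\rangle$. Then
\[
\langle\phi_0,v\rangle=0,\qquad|z|+\|v\|_{L^2}\lesssim\delta,\qquad\cE=-iDQ[z](\dot z-i\omega z).
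\]
We put $m=|\dot z-i\omega z|$, $r=\delta$, and $\omega_0=1$.

\emph{In the setting of Theorem~\ref{T2}}, we take $W=e^{i\theta}Q_\omega$ and require
\begin{equation}\label{orthogonal}
\langle Q_\omega,\eta_1\rangle=\langle\partial_\omega Q_\omega,\eta_2\rangle=0.
\end{equation}
At $\eta=0$, the Jacobian of these conditions with respect to $(\omega,\theta)$ is $-\langle Q_\omega,\partial_\omega Q_\omega\rangle$ times the identity. Orbital stability and the implicit function theorem thus provide $\theta,\omega\in C^1([0,\infty))$ satisfying \eqref{orthogonal}. Given any $\delta>0$, we have
\[
\sup_{t\geq0}\bigl\{\|v(t)\|_{H^1}+|\omega(t)-\omega_0|\bigr\}\leq\delta
\]
if $u_0$ is close enough to $Q_{\omega_0}$. Here $\cE=e^{i\theta}[(\dot\theta-\omega)Q_\omega-i\dot\omega\,\partial_\omega Q_\omega]$. We put $m=|\dot\omega|+|\dot\theta-\omega|$ and $r=1$.

\subsection{Summary}
Let $\gamma=\frac18\min\{1,p\}\min\{1,\frac12\sqrt{\omega_0}\}$. In both settings, \eqref{Phi} and \eqref{Qz} give
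\begin{equation}\label{W-bounds}
\begin{gathered}
|\partial_xW|\lesssim|W|\lesssim re^{-8\gamma|x|},\qquad|W|^p\lesssim r^pe^{-8\gamma|x|},\\
|\cE|+|\partial_x\cE|\lesssim m\,e^{-8\gamma|x|}.
\end{gathered}
\end{equation}

\section{Proof of the main results}\label{S:proof}

Let $0<\eps\leq\gamma/(p+1)$, $\zeta=e^{-\eps|x|}$, and $w=\zeta v$. We work with the functions of time
\[
N^2=\|\partial_xw\|_{L^2}^2+|w(t,0)|^2,\qquad P=\int\zeta^2|v|^{p+2}\,dx,\qquad\ell=\|e^{-2\gamma|x|}v\|_{L^2},
\]
and with the number $A=\|v\|_{L_t^\infty L_x^2}\|v\|_{L_t^\infty H_x^1}$. Our main task is to prove that
\begin{equation}\label{goal}
\int_0^\infty(N^2+P)\,dt\leq C_\eps A
\end{equation}
when first $\eps$ and then $\delta$ are chosen small. Until Section~\ref{S:finish}, implicit constants depend only on $p$ and $\omega_0$.

By Cauchy--Schwarz and the product rule,
\begin{equation}\label{hardy}
|w|\leq(1+|x|)^{\frac12}N,\qquad\zeta|\partial_xv|\leq|\partial_xw|+\eps|w|,\qquad\ell\leq\|e^{-2\gamma|x|}v\|_{H^1}\lesssim N.
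\end{equation}

\subsection{Estimates for the ODE}

\begin{lemma}\label{L:ODE}
In the setting of Theorem~\ref{T1},
\[
m\lesssim\delta^p\ell+\int\phi_0|v|^{p+1}\,dx\lesssim\delta^p\ell+P^{\frac{p+1}{p+2}}.
\]
In the setting of Theorem~\ref{T2}, $m\lesssim\ell^2$.
\end{lemma}

\begin{proof}
Pairing \eqref{nls} and \eqref{elliptic} with $\phi_0$ gives $i\dot z+\omega z=\langle\phi_0,F(W+v)-F(W)\rangle$. The first claim follows from $|F(W+v)-F(W)|\lesssim|W|^p|v|+|v|^{p+1}$ and H\"older's inequality.

For the second claim, we differentiate \eqref{orthogonal} and use \eqref{eta-eqn}. The terms with $L_\pm$ drop out, because $L_-Q_\omega=0$ and $\langle L_+\partial_\omega Q_\omega,\eta_1\rangle=-\langle Q_\omega,\eta_1\rangle=0$. We are left with
\begin{align*}
\langle Q_\omega,\partial_\omega Q_\omega\rangle\,\dot\omega&=\langle Q_\omega,\Im\cR\rangle+\cO(\delta m),\\
\langle Q_\omega,\partial_\omega Q_\omega\rangle\,(\dot\theta-\omega)&=-\langle\partial_\omega Q_\omega,\Re\cR\rangle+\cO(\delta m).
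\end{align*}
Hence $m\lesssim\int\jx Q_\omega|\cR|\,dx$. As $\|v\|_{L^\infty}\leq1$, this is $\cO(\ell^2)$ by \eqref{pointwise} and \eqref{W-bounds}.
\end{proof}

\subsection{Estimates for the PDE}
The next lemma is needed only in the focusing case. It refines an estimate from \cite{KMM1,CM} so that only the mass appears when $p\leq4$.

\begin{lemma}\label{L:focusing}
We have $P\leq C_\eps\|v\|_{L^2}^{\min\{p,4\}}\|v\|_{L^\infty}^{\max\{p-4,0\}}\|\partial_xw\|_{L^2}^2$.
\end{lemma}

\begin{proof}
For $s>0$, let $P_s=\int\zeta^2|v|^{s+2}\,dx=\int e^{s\eps|x|}|w|^{s+2}\,dx$. If $x\geq0$, then
\[
\zeta|v|^2(x)=e^{\eps x}|w(x)|^2\leq2\int_x^\infty e^{\eps y}|w||\partial_yw|\,dy\leq2\|v\|_{L^2}\|\partial_xw\|_{L^2},
\]
and likewise if $x\leq0$. Thus $P_4\leq4\|v\|_{L^2}^4\|\partial_xw\|_{L^2}^2$, which proves the lemma for $p\geq4$. Similarly, writing $|w|^{s+2}$ as the integral of its derivative and using Fubini's theorem,
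\[
P_s\leq\tfrac{s+2}{s\eps}\int\zeta|v|^{s+1}|\partial_xw|\,dx\leq\tfrac{s+2}{s\eps}P_{2s}^{1/2}\|\partial_xw\|_{L^2}.
\]
The lemma follows successively for $p=2,1,\frac12,\dots$, and then for the remaining $p<4$ by H\"older's inequality.
\end{proof}

\begin{proposition}[Virial estimate]\label{P:virial}
Let $c_p=\frac{p}{2(p+2)}$. If $\delta$ is small depending on $\eps$, then for all $T>0$,
\[
\int_0^T\Bigl[\tfrac12\|\partial_xw\|_{L^2}^2-\tfrac98|w(t,0)|^2+\tfrac12c_pP\Bigr]dt\leq\eps^{-1}A+C\int_0^T(r^p\ell^2+m\ell)\,dt,
\]
where $C$ is independent of $\eps$.
\end{proposition}

\begin{proof}
Let $a(x)=\int_0^x\zeta^2$, so that $|a|\leq\min\{|x|,\frac1{2\eps}\}$. Define the skew-symmetric operator $\Lambda=a\partial_x+\frac12a'$ and the functional $J=\Im\langle v,\Lambda v\rangle$. Then $|J|\leq\frac1{2\eps}A$.

For $v\in D(H)$, integration by parts on each half-line and the jump condition give
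\begin{align*}
\Re\langle Hv,\Lambda v\rangle&=\int\Bigl[\zeta^2|\partial_xv|^2+\tfrac12\zeta\zeta'\partial_x|v|^2\Bigr]dx-|v(0)|^2\\
&=\|\partial_xw\|_{L^2}^2-(1+\eps)|w(0)|^2.
\end{align*}
In the last step we used $|\partial_xw|^2=\zeta^2|\partial_xv|^2+\zeta\zeta'\partial_x|v|^2+\eps^2|w|^2$ and $(\zeta\zeta')'=2\eps^2\zeta^2-2\eps\delta_0$. Consequently, if $i\partial_tv=Hv+g$, then
\begin{equation}\label{virial}
\tfrac12\dot J=\|\partial_xw\|_{L^2}^2-(1+\eps)|w(t,0)|^2+\Re\langle g,\Lambda v\rangle.
\end{equation}
This identity extends to all $v,g\in C_tH^1$, by approximating the initial value and $g$ with $D(H)$-valued data. We apply it to \eqref{v-eqn}, with $g=F(v)+\cC+\cE$.

Integration by parts gives $\Re\langle F(v),\Lambda v\rangle=\mu c_pP$. By \eqref{W-bounds}, $|\langle\cE,\Lambda v\rangle|=|\langle\Lambda\cE,v\rangle|\lesssim m\ell$. Next, since $\partial_x\cG=\Re(\bar\cC\,\partial_xv+\bar\cR\,\partial_xW)$, we have
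\[
\Re\langle\cC,\Lambda v\rangle=\int a'\bigl[\tfrac12\Re(\bar\cC v)-\cG\bigr]dx-\int a\Re(\bar\cR\,\partial_xW)\,dx.
\]
No derivative of $v$ remains, and \eqref{pointwise} yields
\[
|\Re\langle\cC,\Lambda v\rangle|\lesssim\int\jx\bigl[|W|^p|v|^2+\mathbf 1_{p>1}|W||v|^{p+1}\bigr]dx.
\]
If $p>1$, then for any $\sigma>0$, Young's inequality gives
\[
\jx|W||v|^{p+1}\leq\sigma\zeta^2|v|^{p+2}+C_\sigma\jx^p\zeta^{-2(p-1)}|W|^p|v|^2.
\]
As $\zeta^{-2(p-1)}\leq e^{2\gamma|x|}$, we conclude from \eqref{W-bounds} that, for every $p>0$,
\[
|\Re\langle\cC,\Lambda v\rangle|\leq\tfrac12c_pP+Cr^p\ell^2.
\]

We now integrate \eqref{virial} and recall that $\eps\leq\frac18$. This proves the result when $\mu=1$. When $\mu=-1$, we also use that $2c_pP\leq\frac12\|\partial_xw\|_{L^2}^2$ for small $\delta$, by Lemma~\ref{L:focusing}.
\end{proof}

\begin{proof}[Proof of \eqref{goal} in the setting of Theorem~\ref{T1}]
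Fix $\eps=\gamma/(p+1)$. The condition $\langle\phi_0,v\rangle=0$ says that $\int e^{-(1-\eps)|x|}w\,dx=0$. Integrating by parts,
\[
2w(t,0)=-\int\sgn(x)e^{-(1-\eps)|x|}\partial_xw\,dx,\qtq{and so}|w(t,0)|^2\leq\tfrac27\|\partial_xw\|_{L^2}^2.
\]
Since $\frac98\cdot\frac27<\frac12$, the integrand on the left in Proposition~\ref{P:virial} controls $N^2+P$. By Lemma~\ref{L:ODE}, Young's inequality, and $\ell\lesssim\min\{\delta,N\}$, we have for any $\sigma>0$ that
\[
r^p\ell^2+m\ell\lesssim\delta^p\ell^2+\sigma P+C_\sigma\ell^{p+2}\lesssim\sigma P+(1+C_\sigma)\delta^pN^2.
\]
These terms are absorbed once $\sigma$ and then $\delta$ are small.
\end{proof}

\begin{proof}[Proof of \eqref{goal} in the setting of Theorem~\ref{T2}]
Let $T>3$, and define
\[
B=\int_0^T\bigl(\ell^2+|v(t,0)|^2\bigr)dt,\qquad K=\int_0^TN^2\,dt.
\]
Proposition~\ref{P:virial} and Lemma~\ref{L:ODE} give
\begin{equation}\label{step1}
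K+\int_0^TP\,dt\lesssim\eps^{-1}A+B.
\end{equation}
We will show that, for $\delta$ small depending on $\eps$,
\begin{equation}\label{step2}
B\lesssim\eps^{-1}A+\eps K.
\end{equation}
The implicit constants do not depend on $\eps$ or $T$, so \eqref{goal} follows for small $\eps$.

Let $\chi(x)=\chi_0(\eps x)$, where $\chi_0\in C_c^\infty((-2,2);[0,1])$ equals $1$ on $[-1,1]$. Let $\tau\in C_c^\infty((0,T);[0,1])$ equal $1$ on $[1,T-1]$, with $|\tau'|\leq2$. Then $y=\tau(t)\chi(x)\eta$ solves the equation in Proposition~\ref{P:smoothing} at frequency $\omega_0$, with $f=i\tau'\chi\eta+\tau(f_1+f_2)$, where
\begin{align*}
f_1&=2\chi'\partial_x\eta+\chi''\eta,\\
f_2&=\chi\bigl[(\dot\theta-\omega_0)\eta+F(Q_\omega+\eta)-F(Q_\omega)-F'(Q_{\omega_0})\eta+e^{-i\theta}\cE\bigr].
\end{align*}
That proposition applies by hypothesis if $\mu=-1$, and by Theorem~\ref{T3}(a) if $\mu=1$.

On $I=[-2/\eps,2/\eps]$ we have $\zeta\sim1$. Thus \eqref{hardy} gives $\|\eta\|_{L^2(I)}\lesssim\eps^{-1}N$ and $\|\partial_x\eta\|_{L^2(I)}\lesssim N$, whence $\|f_1\|_{L^2}\lesssim\eps N$. Since $F'$ is uniformly continuous on bounded sets, Lemma~\ref{L:ODE} gives
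\[
\|f_2\|_{L^2}\lesssim o(1)\|\eta\|_{L^2(I)}+\delta\ell,
\]
where $o(1)\to0$ as $\delta\to0$. So $\|f_2\|_{L^2}\lesssim\eps N$ as well, if $\delta$ is small. By Cauchy--Schwarz on $I$,
\[
\|f\|_{L_x^1L_t^2}^2\lesssim\eps^{-1}\|f\|_{L_{t,x}^2}^2\lesssim\eps^{-1}A+\eps K.
\]
Next, \eqref{orthogonal} implies
\[
|\Re\langle Q_{\omega_0},y\rangle|\leq|\langle\chi Q_{\omega_0}-Q_\omega,\eta_1\rangle|\lesssim(\eps+\delta)\ell\lesssim\eps N,
\]
and the same bound holds for $\Im\langle\partial_\omega Q_{\omega_0},y\rangle$. Proposition~\ref{P:smoothing} now yields
\[
\int\bigl(\|e^{-2\gamma|x|}y\|_{L^2}^2+|y(t,0)|^2\bigr)dt\lesssim\eps^{-1}A+\eps K.
\]
It remains to remove the cutoffs. By \eqref{hardy}, $\|e^{-2\gamma|x|}(1-\chi)v\|_{L^2}\lesssim\eps N$. The intervals $[0,1]$ and $[T-1,T]$ contribute $\cO(A)$ to $B$. This proves \eqref{step2}.
\end{proof}

\subsection{Completing the proof}\label{S:finish}
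We now fix $\eps$. The integral bounds in (i) and in Theorem~\ref{T2} follow from \eqref{goal}, \eqref{hardy}, and Lemma~\ref{L:ODE}.

From here on, implicit constants may depend on $\|u\|_{L_t^\infty H_x^1}$. By \eqref{pointwise}, \eqref{W-bounds}, and Lemma~\ref{L:ODE},
\begin{equation}\label{source}
m\lesssim\ell\qtq{and}|\cC|+|\cE|\lesssim e^{-8\gamma|x|}(|v|+\ell).
\end{equation}
Thus $v$ is bounded in $H^1$ and $\partial_tv$ is bounded in $H^{-1}$. By interpolation, $t\mapsto v(t)$ is uniformly continuous into $L^s$ for $2\leq s\leq\infty$. In particular, $\ell$ is uniformly continuous and square integrable, so $\ell(t)\to0$. Interpolating with the $H^1$ bound, we see that $v(t)\to0$ locally uniformly. This completes the proof of (i).

\begin{proof}[Proof of \emph{(iv)}]
By \eqref{v-eqn} and \eqref{source},
\[
\tfrac{d}{dt}\|v\|_{L^2}^2=2\Im\langle v,\cC+\cE\rangle=\cO(\ell^2).
\]
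Hence $\|v(t)\|_{L^2}$ converges. As the mass is conserved and $\langle W,v\rangle=\cO(\ell)\to0$, the norm $\|Q[z(t)]\|_{L^2}$ converges too. Therefore $|z(t)|$ has a limit. If the limit is zero, then (iv) holds with $z_+=0$.

Otherwise, for large $t$ we write $z=|z|e^{i\theta}$, so that $W=e^{i\theta}Q_\omega$. Then $\omega(t)$ has a limit different from $1$, and $|\dot\omega|+|\dot\theta-\omega|\lesssim m\lesssim\ell$. We must show that $\int^\infty(\dot\theta-\omega)\,dt$ converges.

To do so, we solve $L_+\psi=\phi_0$. With $R=-Q_\omega'$, the solution is the even function given for $x>0$ by
\[
\psi(x)=R(x)\biggl[c+\int_0^xR(y)^{-2}\int_y^\infty R(s)\phi_0(s)\,ds\,dy\biggr],
\]
where \eqref{R0} allows us to choose $c$ so that $\psi'(0+)=-\psi(0)$. We have
\[
\langle\psi,Q_\omega\rangle=-\langle\psi,L_+\partial_\omega Q_\omega\rangle=-\partial_\omega\langle\phi_0,Q_\omega\rangle\neq0
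\]
by Section~\ref{S:waves}, so we may define $\psi_\omega=\psi/\langle\psi,Q_\omega\rangle$. By \eqref{Phi},
\[
|\psi_\omega|+|\partial_\omega\psi_\omega|\lesssim\jx^2e^{-\min\{1,\sqrt\omega\}|x|}\lesssim e^{2\gamma|x|}Q_\omega,
\]
since $|\sqrt\omega-1|\leq\gamma$ for small $\delta$. In particular, \eqref{pointwise} and \eqref{W-bounds} give $\langle\psi_\omega,\cR\rangle=\cO(\ell^2)$. Also $\langle L_+\psi_\omega,\eta_1\rangle=0$, because $\langle\phi_0,\eta\rangle=0$. Thus \eqref{eta-eqn} yields
\[
\tfrac{d}{dt}\langle\psi_\omega,\eta_2\rangle=-(\dot\theta-\omega)+\cO(\ell^2).
\]
As $\langle\psi_\omega,\eta_2\rangle=\cO(\ell)\to0$ and $\ell\in L_t^2$, the integral converges.
\end{proof}

\begin{proof}[Proof of \emph{(ii)} for $\mu=1$]
We apply the interaction Morawetz identity \cite{CGT,PV} away from the origin; compare \cite{SS}. Let $\vartheta$ be a smooth real function that vanishes near $0$ and equals $1$ for $|x|\geq1$. Then $U=\vartheta v$ solves $i\partial_tU+\partial_x^2U=F(U)+h$, where
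\[
h=\vartheta(\cC+\cE)+\vartheta F(v)-F(\vartheta v)+2\vartheta'\partial_xv+\vartheta''v.
\]
By \eqref{source} and \eqref{hardy}, $\int|h|(|U|+|\partial_xU|)\,dx\lesssim N^2$. The densities $\rho=|U|^2$ and $j=\Im(\bar U\partial_xU)$ satisfy
\begin{align*}
\partial_t\rho&=-2\partial_xj+2\Im(\bar Uh),\\
\partial_tj&=-\partial_x\Bigl[2|\partial_xU|^2-\tfrac12\partial_x^2\rho+\tfrac{p}{p+2}|U|^{p+2}+\Re(\bar Uh)\Bigr]+2\Re(\bar h\,\partial_xU).
\end{align*}
Let $M(t)=\iint\sgn(x-y)\rho(t,y)j(t,x)\,dx\,dy$, which is bounded. Using the identity $4\rho|\partial_xU|^2-4j^2=(\partial_x\rho)^2$, we obtain
\[
\dot M=2\int(\partial_x\rho)^2\,dx+\tfrac{2p}{p+2}\int|U|^{p+4}\,dx+\cO(N^2).
\]
This computation is justified by mollifying in $x$, since $U\in C_tH^1$ and $F(U)+h\in C_tL^2$. It follows from \eqref{goal} that $U\in L_{t,x}^{p+4}$. By uniform continuity, $\|U(t)\|_{L^{p+4}}\to0$, and the $H^1$ bound then gives $\|U(t)\|_{L^\infty}\to0$. The region $|x|\leq1$ is covered by (i).
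\end{proof}

\begin{proof}[Proof of \emph{(iii)}, and of \emph{(ii)} for $p\geq4$]
Since $F'$ is now locally Lipschitz,
\[
\partial_x\cC=[F'(W+v)-F'(W)]\partial_xW+[F'(W+v)-F'(v)]\partial_xv=\cO\bigl(|W|(|v|+|\partial_xv|)\bigr).
\]
Hence $\|\jx^2(\cC+\cE)\|_{H^1}\lesssim N\in L_t^2$. The component $v-P_cv=\langle\phi_0,v\rangle\phi_0$ is $\cO(\ell)$ in $H^1$, so it tends to zero and belongs to $L_t^4L_x^\infty$.

If $p>4$, we have $\|v(t)\|_{L^\infty}\leq1$ for large $t$. This follows from the smallness in $H^1$ when $\mu=-1$, and from the decay just proved when $\mu=1$. Thus, for all $p\geq4$ and large $t$,
\[
\|F(v)\|_{L^1}\leq\|v\|_{L^2}^2\|v\|_{L^\infty}^3.
\]
Let $X=\|v\|_{L_t^4L_x^\infty([T,T']\times\R)}$. We apply $P_c$ to \eqref{v-eqn} and use the Duhamel formula from time $T$. By \eqref{strichartz} and Lemma~\ref{L:dual},
\[
X\leq C_0\delta+o(1)+C_0\delta^2X^3,
\]
where $C_0$ does not depend on $u$, and $o(1)\to0$ as $T\to\infty$ uniformly in $T'$. Fixing $T$ large and using continuity in $T'$, we conclude that $v\in L_t^4L_x^\infty$. Uniform continuity then gives $\|v(t)\|_{L^\infty}\to0$.

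Finally, $\|F(v)\|_{H^1}\lesssim\|v\|_{L^\infty}^4$ is integrable in time. Using Lemma~\ref{L:dual} once more, for $s<t$ we have
\[
\|e^{itH}P_cv(t)-e^{isH}P_cv(s)\|_{H^1}\lesssim\|v\|_{L_t^4L_x^\infty([s,t]\times\R)}^4+\|N\|_{L^2([s,t])}.
\]
The right side tends to zero as $s\to\infty$, so $e^{itH}P_cv(t)$ converges in $H^1$ to some $v_+\in P_cH^1$. Theorems~\ref{T1} and~\ref{T2} are proved.
\end{proof}

\end{document}
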